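\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IF}{\mathbb{F}}
\DeclareMathOperator{\Spec}{Spec}
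\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\coker}{coker}

\title[Covers and lifts modulo $p^2$]{A surface not dominated by any variety that lifts modulo $p^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every prime $p$ we construct a smooth projective surface in characteristic $p$ such that no normal proper variety mapping onto it lifts modulo $p^2$, or lifts to a discrete valuation ring of ramification index less than $p$. The surface itself lifts with ramification index $p$. The obstruction is a vanishing theorem of Kodaira type for normal varieties and ramified lifts.
\end{abstract}
\maketitle

\section{Introduction}
We begin by explaining why one would like to replace a variety in characteristic $p$ by a cover that lifts modulo $p^2$, and what is known about this problem.

A smooth projective variety over a perfect field $k$ that lifts to $W_2(k)$ behaves in many ways like a complex one. By the work of Deligne, Illusie and Raynaud~\cite{DI}, its Hodge to de Rham spectral sequence degenerates in degrees less than $p$, and Kodaira vanishing holds in the same range. Such a lift need not exist. Serre~\cite{Se61} found varieties that do not lift to characteristic zero, and Raynaud's counterexamples to Kodaira vanishing~\cite{Ra78} do not lift to $W_2(k)$.

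On the other hand, many defects of a variety disappear on a cover. Alterations remove singularities~\cite{dJ}, and every class that violates Kodaira vanishing is killed by a finite cover~\cite{HH}. Serre's examples are quotients of liftable varieties, and the non-liftable varieties of Achinger and Zdanowicz~\cite{AZ} are rational. One is thus led to ask whether every smooth projective variety is dominated by a smooth proper variety that lifts.

For lifts to characteristic zero, van Dobben de Bruyn~\cite{vDdB} has shown that the answer is negative. His proof applies the theorem of Siu and Beauville to the generic fiber of a lift. It says nothing about lifts to $W_2(k)$, which are the ones needed in~\cite{DI}; in fact his surfaces can be chosen to lift to $W_2(k)$ (Remark~\ref{rem:independent}). As far as we know, the question for $W_2(k)$ has remained open. Separable covers cause no difficulty: Schr\"oer and Takayama~\cite{ST} have observed that the pre-Tango structures responsible for the failure of Kodaira vanishing survive on finite generically \'etale covers. But the Frobenius morphism destroys these structures, and the problem is to control inseparable covers.

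In this paper we answer the question for $W_2(k)$ in the negative. Over any algebraically closed field $k$ of characteristic $p$ we construct a simply connected smooth projective surface $X$ such that no normal proper variety mapping onto $X$, and no smooth proper variety rationally dominating $X$, lifts to $W_2(k)$ (Theorem~\ref{thm:main}). Kodaira vanishing fails on every normal finite cover of $X$. The same varieties do not lift to any discrete valuation ring of ramification index $e\leq p-1$ either. This bound is sharp, since $X$ itself lifts to $W(k)[p^{1/p}]$. In particular, the obstruction is independent of the one in~\cite{vDdB}.

In Sections~\ref{sec:witt} and~\ref{sec:vanishing} we prove the vanishing theorem that provides the obstruction. It states that $H^1(Y,M^{-1})=0$ if $Y$ is a normal proper variety, $M$ is semiample of Iitaka dimension at least two, and $Y$ lifts to a noetherian local ring $(R,\fm)$ in which $p$ is not in the ideal generated by the $p$-th powers of elements of $\fm$ (Theorem~\ref{thm:vanishing}). In characteristic zero this vanishing is due to Mumford~\cite{Mu67}. For smooth $Y$, ample $M$ and $R=W_2(k)$ it is contained in~\cite[Corollaire 2.8]{DI}. In place of the de Rham complex we use Serre's Bockstein operators on Witt vector cohomology~\cite{Se58}, and this is what allows singularities and ramification.

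In Section~\ref{sec:tango} we show that the failure of this vanishing is inherited by all normal covers once there are enough pre-Tango structures to span the cotangent bundle. In Sections~\ref{sec:group} and~\ref{sec:surface} we construct the surface. We apply the method of Godeaux and Serre, in the form given by Raynaud for finite flat group schemes~\cite{Ra79}, to a non-constant group scheme over a projective space.

\subsection*{Notations}
Throughout, $k$ is an algebraically closed field of characteristic $p>0$. A variety is an integral separated $k$-scheme of finite type. If $(R,\fm)$ is a noetherian local ring with residue field $k$, a \emph{lift} of a $k$-scheme $Y$ to $R$ is a flat $R$-scheme with special fiber $Y$. We do not require that any line bundle on $Y$ lifts. We write $\fm^{[p]}$ for the ideal generated by the $p$-th powers of the elements of $\fm$, and $\kappa(M)$ for the Iitaka dimension of a line bundle $M$. A subscript $k$ denotes the special fiber.

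\section{Witt vectors and lifts}\label{sec:witt}

\subsection{Twisted Witt vectors}
We write $W_n(B)$ for the $p$-typical Witt vectors of length $n$ over a ring $B$, and $[b]$ for the Teichm\"uller representative. Recall that
\begin{equation}\label{eq:teich}
[b]\cdot(x_0,\dots,x_{n-1})=(bx_0,b^px_1,\dots,b^{p^{n-1}}x_{n-1}).
\end{equation}
The Frobenius $\varphi\colon W_{n+1}(B)\to W_n(B)$ is a natural ring homomorphism with $\varphi[b]=[b^p]$ and $\varphi V=p$. If $pB=0$, it is the restriction to $W_n(B)$ followed by the endomorphism $F$ that raises each component to the $p$-th power.

Let $N$ be a line bundle with transition functions $u_{ab}$ on a scheme $Y$. Gluing copies of $W_n(\cO_Y)$ by means of the $[u_{ab}]$ gives a sheaf $W_n(N)$; see~\cite{Ta} for these sheaves. There are exact sequences
\begin{equation}\label{eq:witt}
0\longrightarrow N^{p^n}\xrightarrow{\ V^n\ } W_{n+1}(N)\longrightarrow W_n(N)\longrightarrow 0 .
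\end{equation}
If $Y$ is a $k$-scheme, we also have a map $F\colon W_n(N)\to W_n(N^p)$.

For a $k$-algebra $B$, Serre~\cite{Se58} introduced the map
\[
D_n\colon W_n(B)\longrightarrow\Omega_{B/k},\qquad (x_0,\dots,x_{n-1})\longmapsto\sum_{i=0}^{n-1}x_i^{p^{n-1-i}-1}\,dx_i .
\]

\begin{lemma}\label{lem:serre}
\begin{enumerate}[(i)]
\item The map $D_n$ is additive, $D_nF=0$, and $D_n([u^p]x)=u^{p^n}D_n(x)$. Hence it induces a map $W_n(N^p)\to\Omega_Y\otimes N^{p^n}$ for every line bundle $N$ on a $k$-scheme $Y$.
\item If $B$ is the function field of a variety and $D_n(x)=0$, then $x_0\in B^p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Over a polynomial ring with integer coefficients, $p^{n-1}D_n$ is the differential of the last ghost component. This gives additivity. The other formulas in (i) follow from the definition and~\eqref{eq:teich}. The Cartier operator sends $D_n(x_0,\dots,x_{n-1})$ to $D_{n-1}(x_0,\dots,x_{n-2})$. So $D_n(x)=0$ implies $dx_0=0$, which proves (ii).
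\end{proof}

\subsection{Bockstein operators}
The following condition describes the bases to which our method applies.

\begin{definition}
A noetherian local ring $(R,\fm)$ with residue field $k$ has \emph{small ramification} if $p\notin\fm^{[p]}$.
\end{definition}

\begin{example}
The rings $W_n(k)$ with $n\geq2$ have small ramification. Let $R$ be a discrete valuation ring of mixed characteristic with uniformizer $\pi$ and ramification index $e$. Then $R$ has small ramification if and only if $e\leq p-1$, and the same holds for $R/(p\pi)$.
\end{example}

It is well known that a lift of $Y$ modulo $p^2$ receives a canonical map from $W_2(\cO_Y)$; compare~\cite{DFL}. We need a version of this map for all lengths.

\begin{lemma}\label{lem:Phi}
Let $I$ be an ideal in a ring $B$ such that $p\in I$ and $pc=c^p=0$ for all $c\in I$. Then for $n\geq 1$ the Frobenius $\varphi$ factors through a ring homomorphism
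\[
\Phi\colon W_{n+1}(B/I)\longrightarrow W_n(B).
\]
Its reduction modulo $I$ is the restriction followed by $F$. If $\tilde a\in B$ lifts $a\in B/I$, then $\Phi[a]=[\tilde a^p]$ and $\Phi(V^n[a])=V^{n-1}[p\tilde a]$.
\end{lemma}
\begin{proof}
The kernel of $W_{n+1}(B)\to W_{n+1}(B/I)$ is additively generated by the elements $V^i[c]$ with $c\in I$. We have $\varphi[c]=[c^p]=0$. The zeroth component of the Witt vector $p$ is $p$, so~\eqref{eq:teich} shows that $p\cdot[c]=0$. Hence $\varphi V^i[c]=V^{i-1}(p\cdot[c])=0$ for $i\geq1$, and $\Phi$ exists. Since $V^{n-1}\colon B\to W_n(B)$ is additive, we get $\varphi V^n[\tilde a]=p\cdot V^{n-1}[\tilde a]=V^{n-1}[p\tilde a]$. The remaining claims follow from the naturality of $\varphi$.
\end{proof}

The next proposition is the only place in the proof of the vanishing theorem where a lift is used.

\begin{proposition}\label{prop:bockstein}
Let $Y$ be a $k$-scheme that lifts to a ring of small ramification. Let $N$ be a line bundle on $Y$ with $H^1(Y,N^{p^i})=0$ for all $i\geq1$. Then
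\[
H^1(Y,W_{n+1}(N))\longrightarrow H^1(Y,W_n(N))
\]
is surjective for all $n\geq1$.
\end{proposition}
\begin{proof}
Let $\cY$ be a lift to $(R,\fm)$. If $p$ were in $\fm^{[p]}+p\fm$, then a unit multiple of $p$ would be in $\fm^{[p]}$. After dividing by this ideal, we may therefore assume that $R$ is artinian, that $\fm^{[p]}=p\fm=0$, and that $pR\cong k$. Now $\cY$ and $Y$ have the same underlying space. Every local section $c=\sum m_jb_j$ of $I=\fm\cO_\cY$ satisfies $pc=0$ and $c^p=\sum m_j^pb_j^p=0$, so Lemma~\ref{lem:Phi} applies.

If the $u_{ab}$ are transition functions of $N$, then the $\tilde u_{ab}^{\,p}$ do not depend on the chosen lifts, and they define a line bundle $\cN$ on $\cY$ that lifts $N^p$. By Lemma~\ref{lem:Phi} we have a commutative diagram of abelian sheaves with exact rows
\[
\xymatrix@-.6pc{
0\ar[r]&N^{p^n}\ar[r]\ar[d]^{\iota}&W_{n+1}(N)\ar[r]\ar[d]^{\Phi}&W_n(N)\ar[r]\ar[d]^{F}&0\\
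0\ar[r]&\cK\ar[r]&W_n(\cN)\ar[r]&W_n(N^p)\ar[r]&0,}
\]
where $\cK$ is defined as the kernel and $\iota$ is locally given by $a\mapsto V^{n-1}[p\tilde a]$.

The $V$-filtration of $\cK$ has the graded pieces $\fm\cN^{p^i}$ for $0\leq i<n$. We refine it using a composition series of $\fm$ whose smallest non-zero term is $pR$. Since $\cY$ is flat, this gives a finite filtration of $\cK$ whose graded pieces are of the form $N^{p^{i+1}}$ with $0\leq i<n$, and $\iota$ is an isomorphism onto its smallest non-zero term. By hypothesis it follows that $H^1(Y,\coker\iota)=0$. Thus $H^2(\iota)$ is injective.

The hypothesis and~\eqref{eq:witt} also give $H^1(Y,W_n(N^p))=0$. Let $\beta$ and $\partial$ be the connecting maps from $H^1$ to $H^2$ of the upper and the lower row. Then $H^2(\iota)\circ\beta=\partial\circ H^1(F)=0$. So $\beta=0$, which is the claim.
\end{proof}

\section{Vanishing on normal varieties}\label{sec:vanishing}
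We first record what happens for large powers of a line bundle.

\begin{lemma}\label{lem:asymptotic}
Let $Y$ be a normal proper variety, let $M$ be a semiample line bundle with $\kappa(M)\geq2$, and let $\cF$ be a torsion free coherent sheaf on $Y$. Then for all sufficiently large $m$ we have
\begin{enumerate}[(i)]
\item $H^1(Y,M^{-m})=0$, and
\item $H^0(Y,\cF\otimes M^{-m})=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is known, see Fujita~\cite{Fu}; we give a short proof in Appendix~\ref{sec:appendix}. For (ii), choose $r$ such that $M^r$ has two independent sections, so that $h^0(M^{rn})>n$. A non-zero section of $\cF\otimes M^{-i-rn}$ with $0\leq i<r$ embeds $H^0(M^{rn})$ into $H^0(\cF\otimes M^{-i})$. This bounds $n$.
\end{proof}

\begin{theorem}\label{thm:vanishing}
Let $Y$ be a normal proper variety that lifts to a ring of small ramification. Then $H^1(Y,M^{-1})=0$ for every semiample line bundle $M$ with $\kappa(M)\geq2$.
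\end{theorem}
\begin{proof}
Assume the contrary. By Lemma~\ref{lem:asymptotic}(i) there is a largest $s\geq 0$ with $H^1(Y,M^{-p^s})\neq0$. We put $N=M^{-p^s}$ and pick a non-zero class $\eta\in H^1(Y,N)$. Let $\cF$ be the quotient of $\Omega_Y$ by its torsion. By Lemma~\ref{lem:asymptotic}(ii) we can fix an $n\geq1$ with $H^0(Y,\cF\otimes N^{p^n})=0$.

By Proposition~\ref{prop:bockstein}, the class $\eta$ lifts to $H^1(Y,W_n(N))$. We represent a lift by a \v{C}ech cocycle $(x_{ab})$ on a cover by non-empty open sets $U_a$. Since $H^1(Y,W_n(N^p))=0$, we can write
\[
F(x_{ab})=h_a-h_b\qquad\text{with}\qquad h_a\in\Gamma(U_a,W_n(N^p)).
\]
By Lemma~\ref{lem:serre}(i), the $D_n(h_a)$ glue to a global section of $\Omega_Y\otimes N^{p^n}$. It vanishes at the generic point by the choice of $n$. So Lemma~\ref{lem:serre}(ii) shows that the zeroth component of $h_a$ is the $p$-th power of a rational section $t_a$ of $N$. As $Y$ is normal, $t_a$ is regular on $U_a$. The zeroth component of $x_{ab}$ has the same $p$-th power as $t_a-t_b$, so it is equal to $t_a-t_b$. Hence $\eta=0$, a contradiction.
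\end{proof}

\begin{remark}
Lifts over ramified bases do not in general have the same consequences as lifts to $W_2(k)$. For instance, Lang~\cite{La} has constructed surfaces that lift with $e=2$ and whose Hodge to de Rham spectral sequence does not degenerate. We will see in Remark~\ref{rem:sharp} that Theorem~\ref{thm:vanishing} fails for $e=p$.
\end{remark}

\section{Tango systems}\label{sec:tango}
Let $L$ be a line bundle on a smooth variety $X$. We write $\alpha_{L^{-1}}$ for the kernel of the Frobenius $L^{-1}\to L^{-p}$, a finite flat group scheme over $X$ that is locally isomorphic to $\alpha_p$. On an affine open cover, a torsor $T$ under this group is given by equations $x^p=h_a$, where
\begin{equation}\label{eq:torsor}
h_a\in\Gamma(U_a,L^{-p}),\qquad h_a-h_b=x_{ab}^p,\qquad x_{ab}\in\Gamma(U_a\cap U_b,L^{-1}).
\end{equation}
The cocycle $(x_{ab})$ defines a class in $H^1(X,L^{-1})$. Since the transition functions of $L^{-p}$ are $p$-th powers, the $dh_a$ make sense and glue to a form
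\[
\omega(T)\in H^0(X,\Omega_X\otimes L^{-p}).
\]
These are the data underlying the examples of Tango, Raynaud and Mukai \cite{Tan,Ra78,Muk}. A single form of this kind can be killed by an inseparable cover that does not factor through the Frobenius. We therefore use several of them.

\begin{definition}
A \emph{Tango system} on $(X,L)$ is a family of $\alpha_{L^{-1}}$-torsors $T_1,\dots,T_r$ such that the map
\[
(\omega(T_1),\dots,\omega(T_r))\colon (L^p)^{\oplus r}\longrightarrow\Omega_X
\]
is surjective at the generic point.
\end{definition}

\begin{proposition}\label{prop:hereditary}
Let $X$ be a smooth projective variety of dimension at least two, let $L$ be ample, and assume that $(X,L)$ has a Tango system. Let $f\colon Y\to X$ be a surjective morphism from a normal proper variety. Then there are an integer $s\geq0$ and a line bundle $M$ on $Y$ with
\[
M^{p^s}\cong f^*L\qquad\text{and}\qquad H^1(Y,M^{-1})\neq0 .
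\]
\end{proposition}
\begin{proof}
Since $\bigcap_s k(Y)^{p^s}=k$, there is a largest $s\geq 0$ with $f^*k(X)\subset k(Y)^{p^s}$. As $Y$ is normal, the formula $g^*a=(f^*a)^{1/p^s}$ defines a morphism of schemes $g\colon Y\to X$ with the same underlying map as $f$. It need not be $k$-linear, but this plays no role. The morphism $f$ is the composite of $g$ and the $s$-th power of the absolute Frobenius of $X$. So $M=g^*L$ satisfies $M^{p^s}\cong f^*L$. In particular $M$ is semiample and not torsion, whence $H^0(Y,M^{-p})=0$.

We describe the torsors $T_i$ by data $(h_{i,a},x_{i,ab})$ as in~\eqref{eq:torsor}. We fix an index $a_0$ and a rational trivialization of $L$, and thus view each $h_i=h_{i,a_0}$ as an element of $k(X)$. The $dh_i$ span $\Omega_{k(X)/k}$, so
\[
k(X)=k(X)^p(h_1,\dots,h_r).
\]
By the maximality of $s$, the field $g^*k(X)$ is not contained in $k(Y)^p$. Hence there is an $i$ such that $g^*h_i\notin k(Y)^p$.

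We claim that the cocycle $(g^*x_{i,ab})$ defines a non-zero class in $H^1(Y,M^{-1})$. Otherwise $g^*x_{i,ab}=t_a-t_b$ for sections $t_a$ of $M^{-1}$ over $g^{-1}(U_a)$. Then the $g^*h_{i,a}-t_a^p$ glue to a global section of $M^{-p}$, which must be zero. So $g^*h_i$ is a $p$-th power, contrary to the choice of $i$.
\end{proof}

The line bundle $M$ is semiample with $\kappa(M)=\dim X$. Together with Theorem~\ref{thm:vanishing}, this gives:

\begin{corollary}\label{cor:nolift}
In the situation of Proposition~\ref{prop:hereditary}, the variety $Y$ does not lift to any ring of small ramification.\qed
\end{corollary}

\section{A finite flat group scheme}\label{sec:group}
From now on we let
\[
\Lambda=W(k)[\pi]/(\pi^p-p),\qquad S=\IP^5_\Lambda,\qquad L=\cO_{S_k}(1).
\]
We use the letter $L$ also for the pullback of $L$ to any $S_k$-scheme. The aim of this section is to find a finite flat group scheme over $S$ whose special fiber maps onto $\alpha_{L^{-1}}$. We obtain it as a N\'eron blow-up in the sense of~\cite{WW}. Its center is modeled on the family of subgroups used by Moret-Bailly~\cite{MB}.

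By Lubin and Tate~\cite{LT}, there is a unique commutative formal group law over $W(\IF_{p^2})$ having $pz+z^{p^2}$ as an endomorphism, and every series without constant term that commutes with $pz+z^{p^2}$ is an endomorphism of it. The kernel of $pz+z^{p^2}$ is a finite flat commutative group scheme
\[
G=\Spec\Lambda[z]/(z^{p^2}+pz).
\]
The maps $z\mapsto\zeta z$ with $\zeta^{p^2-1}=1$ are endomorphisms, so the group law is $z+z'$ up to terms of degree at least $p^2$. In characteristic $p$, its $p$-th power is $z^p+z'^p$ up to terms of degree at least $p^3\geq 2p^2$, and these terms vanish on $G_k\times G_k$. Hence $z\mapsto z^p$ is a homomorphism $G_k\to\alpha_p$.

\begin{construction}
Let $H=G^6\times_\Lambda S$, with Hopf algebra
\[
\cA_0=\cO_S[z_0,\dots,z_5]/(z_j^{p^2}+pz_j).
\]
The functions $z_j^p$ define a homomorphism from $H_k$ to the vector group $\cO_{S_k}^{\oplus 6}$. Let $H'\subset H_k$ be the preimage of the tautological subbundle $L^{-1}\subset\cO_{S_k}^{\oplus6}$. It is a closed subgroup scheme, and it comes with a homomorphism $H'\to\alpha_{L^{-1}}$. Let $J\subset\cA_0$ be the ideal of $H'$ in $H$. We set
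\[
\cA=\cA_0[J/\pi]\subset\cA_0[1/\pi]\qquad\text{and}\qquad \cG=\Spec_S\cA .
\]
\end{construction}

\begin{proposition}\label{prop:group}
The scheme $\cG$ is a finite locally free commutative group scheme over $S$. Its special fiber is infinitesimal over $S_k$, and there is a faithfully flat homomorphism $\cG_k\to\alpha_{L^{-1}}$.
\end{proposition}
\begin{proof}
By symmetry it is enough to compute on the standard chart $\Spec B$ with $B=\Lambda[t_1,\dots,t_5]$, over which $L^{-1}$ is spanned by $(1,t_1,\dots,t_5)$. Here $J$ is generated by $\pi$ and the $z_j^p-t_jz_0^p$. So $\cA$ is generated over $B$ by $z_0,\dots,z_5$ and elements $y_1,\dots,y_5$ satisfying
\begin{equation}\label{eq:rel1}
z_0^{p^2}=-pz_0,\qquad z_j^p=t_jz_0^p+\pi y_j\quad(1\leq j\leq5).
\end{equation}
We raise the second equation to the $p$-th power, use $z_j^{p^2}=-pz_j$ and $\pi^p=p$, and divide by $p$. This gives
\begin{equation}\label{eq:rel2}
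y_j^p=t_j^pz_0-z_j-\sum_{i=1}^{p-1}\frac1p\binom{p}{i}\pi^i(t_jz_0^p)^{p-i}y_j^i .
\end{equation}
In the expressions for $z_j^p$ and $y_j^p$, the right hand sides have total degree less than $p$ in $z_j$ and $y_j$. Hence the $p^{12}$ monomials
\begin{equation}\label{eq:basis}
z_0^a\prod_{j=1}^5z_j^{b_j}y_j^{c_j}\qquad(0\leq a<p^2,\quad 0\leq b_j,c_j<p)
\end{equation}
generate $\cA$ as a $B$-module. Since $B$ is a domain and $\cA[1/\pi]=\cA_0[1/\pi]$ has rank $p^{12}$, they form a basis.

It follows that $\cA\otimes\cA$ is a subalgebra of $(\cA_0\otimes\cA_0)[1/\pi]$. As $H'$ is a subgroup scheme of $H_k$, the comultiplication sends $J$ into the ideal generated by $J\otimes1$ and $1\otimes J$, the antipode preserves $J$, and the counit sends $J$ into $\pi\cO_S$. So $\cA$ inherits the Hopf algebra structure of $\cA_0[1/\pi]$. By~\eqref{eq:rel1} and~\eqref{eq:rel2}, all $z_j$ and $y_j$ are nilpotent modulo $\pi$. Thus $\cG_k$ is infinitesimal.

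Since $J\subset\pi\cA$, the homomorphism $\cG_k\to H_k$ factors through $H'$. The composite $\cG_k\to H'\to\alpha_{L^{-1}}$ is given on our chart by the function $z_0^p$. The basis~\eqref{eq:basis} shows that $\cA/\pi$ is free over $(B/\pi)[x]/(x^p)$ when $x$ acts as $z_0^p$. So this homomorphism is faithfully flat.
\end{proof}

\section{The surface}\label{sec:surface}

\subsection{A quotient of a projective bundle}
Let $\Gamma$ be the fourth power of $\cG$ over $S$, and let $\cE$ be its group algebra, that is, the dual of its Hopf algebra. This is a locally free $\cO_S$-algebra of finite rank, and $\Gamma$ is a closed subgroup scheme of its group of units. We let $P\to S$ be the bundle of lines in $(\cE\oplus\cO_S)^{\oplus3}$. The group $\Gamma$ acts on $P$ by multiplication on the copies of $\cE$ and trivially on the copies of $\cO_S$. We write $d=\dim P_k$.

Let $U\subset P$ be the open set of lines spanned by vectors $(v_i,c_i)_{1\leq i\leq3}$ such that, for some $i$, both $v_i$ and $c_i$ are units. It is stable under $\Gamma$, and its complement has codimension three in every fiber over $S$. The action on $U$ is free. Indeed, if a scheme valued point $\gamma$ of $\Gamma$ multiplies such a vector by a scalar, then this scalar is $1$ because $c_i$ is a unit, and then $\gamma=1$ because $v_i$ is a unit.

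We use the following facts about a finite locally free group scheme acting on an affine scheme $\Spec C$, see~\cite[Expos\'e V, Th\'eor\`eme 4.1]{SGA3}. The ring $C$ is integral over the ring of invariants, the fibers of the corresponding morphism are the orbits, and this morphism is a torsor wherever the action is free. Write $P=\Proj_S\mathcal C$, where $\mathcal C$ is the symmetric algebra. Then $\mathcal C$ is finite over $\mathcal C^\Gamma$, which is of finite type by the Artin--Tate lemma. So
\[
Q=\Proj_S\mathcal C^\Gamma
\]
is projective over $\Lambda$, and we get a finite surjection $q\colon P\to Q$ that is locally on $Q$ of the form just described. Hence $U$ is the preimage of an open set $Q^\circ\subset Q$, and $U\to Q^\circ$ is a $\Gamma$-torsor. Smoothness descends along faithfully flat morphisms of finite presentation, so $Q^\circ$ is smooth over $S$. The variety $Q_k^\circ$ has dimension $d$, and $Q_k\setminus Q_k^\circ$ has dimension $d-3$.

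Pushing out the torsor $U_k\to Q^\circ_k$ along the homomorphism $\Gamma_k\to(\alpha_{L^{-1}})^4$ from Proposition~\ref{prop:group} gives four $\alpha_{L^{-1}}$-torsors $T_1,\dots,T_4$ over $Q_k^\circ$.

\begin{lemma}\label{lem:independent}
The forms $\omega(T_1),\dots,\omega(T_4)$ are linearly independent at every point of $Q_k^\circ$.
\end{lemma}
\begin{proof}
Let $T$ be the product of the $T_i$ over $Q_k^\circ$. The map $U_k\to T$ is faithfully flat by Proposition~\ref{prop:group}, so $T$ is smooth of dimension $d$. Locally, $T$ is defined in $Q_k^\circ\times\mathbb A^4$ by four equations $x_i^p-h_i=0$. Their differentials $-dh_i$ are independent by the Jacobian criterion.
\end{proof}

\subsection{A linear section}
We fix a closed embedding of $Q$ into a projective space over $\Lambda$, and we let $X$ be the intersection of $Q_k$ with $d-2$ general hyperplanes defined over $k$. Then $X$ does not meet $Q_k\setminus Q_k^\circ$. By Bertini's theorem, it is smooth and projective of pure dimension two.

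\begin{proposition}\label{prop:surface}
\begin{enumerate}[(i)]
\item The line bundle $L$ is ample on $X$, and the forms $\omega(T_i)$ induce a surjection $(L^p)^{\oplus4}\to\Omega_X$.
\item The scheme $X$ is connected, and its \'etale fundamental group is trivial.
\item The pair $(X,L)$ lifts to a smooth projective $\Lambda$-scheme with a line bundle.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i), we consider two families of subschemes of length two in $Q_k^\circ$. The first consists of the pairs of distinct points with the same image in $S_k=\IP^5_k$. It has dimension $d+(d-5)$. The second consists of the tangent directions annihilated by all four forms $\omega(T_i)$. By Lemma~\ref{lem:independent} it also has dimension $d+(d-5)$. Containing a given subscheme of length two imposes two conditions on a hyperplane. Since $2(d-2)>2d-5$, the general linear section $X$ contains no member of either family. So $X\to\IP^5_k$ is injective, hence finite, and no non-zero tangent vector of $X$ is annihilated by all the forms.

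For (ii), observe that $q^{-1}(X)$ has dimension two and is cut out in $P_k$ by $d-2$ sections of an ample line bundle. So all the partial intersections are local complete intersections of the expected dimension. By Grothendieck's Lefschetz theorem~\cite[Expos\'e XII, Corollaire 3.5]{SGA2}, a projective local complete intersection of pure dimension at least three has the same finite \'etale covers as any ample effective Cartier divisor in it. Since $P_k$ is a projective bundle over $\IP^5_k$, we conclude that $q^{-1}(X)$ is connected and simply connected. The map $q^{-1}(X)\to X$ is a torsor under an infinitesimal group scheme. It is therefore a universal homeomorphism, and (ii) follows.

For (iii), we lift the hyperplanes to $\Lambda$ and let $\cX$ be their intersection with $Q$. This is a projective $\Lambda$-scheme with special fiber $X\subset Q^\circ$. Since $Q^\circ$ is smooth over $\Lambda$, the Jacobian criterion shows that $\cX$ is smooth over $\Lambda$ at the points of $X$. The non-smooth locus is closed and does not meet the special fiber, so it is empty. The pullback of $\cO_S(1)$ lifts $L$.
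\end{proof}

We can now prove the result announced in the introduction.

\begin{theorem}\label{thm:main}
For every algebraically closed field $k$ of characteristic $p>0$ there is a simply connected smooth projective surface $X$ over $k$ with the following properties.
\begin{enumerate}[(i)]
\item If $Y$ is a normal proper variety with a surjective morphism to $X$, then $Y$ does not lift to any ring of small ramification. In particular it lifts neither to $W_2(k)$ nor to a discrete valuation ring of mixed characteristic with ramification index less than $p$.
\item The same holds for every smooth proper variety $Y$ with a dominant rational map to $X$.
\item Every normal variety $Y$ with a finite surjective morphism to $X$ carries an ample line bundle $M$ with $H^1(Y,M^{-1})\neq0$.
\item The surface $X$ lifts to a smooth projective scheme over $W(k)[p^{1/p}]$.
\end{enumerate}
\end{theorem}
\begin{proof}
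We take the surface of Proposition~\ref{prop:surface}. It is simply connected and satisfies (iv), and the restrictions of $T_1,\dots,T_4$ form a Tango system on $(X,L)$. So (i) is Corollary~\ref{cor:nolift}. Part (iii) follows from Proposition~\ref{prop:hereditary}, since $f^*L$ is ample if $f$ is finite.

For (ii), we note that $X$ contains no rational curve. Indeed, if $\nu\colon\IP^1\to X$ were birational onto its image, then its differential and the surjection of Proposition~\ref{prop:surface}(i) would give a non-zero map from the ample line bundle $\nu^*L^p$ to $\Omega_{\IP^1}$. By Abhyankar's lemma, a rational map from a smooth variety to a proper variety without rational curves is a morphism; see~\cite[Proposition 6.2]{GLL}. So (ii) is a special case of (i).
\end{proof}

\begin{remark}\label{rem:sharp}
Taking $Y=X$ shows that the bound $e\leq p-1$ is optimal both in Theorem~\ref{thm:main} and in Theorem~\ref{thm:vanishing}, even if the line bundle is required to lift. The dimension of $X$ is minimal because smooth projective curves lift to $W(k)$. Some hypothesis on the singularities is needed in (ii), since $X$ is birational to a hypersurface and hypersurfaces lift.
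\end{remark}

Over $\overline{\IF}_p$, our result can be combined with~\cite[Theorem 1]{vDdB}. That theorem provides a smooth projective surface $X'$ which is not rationally dominated by any smooth proper variety that lifts to characteristic zero.

\begin{corollary}
Every smooth projective variety $Z$ of dimension at least two over $\overline{\IF}_p$ has a smooth projective alteration $Z'\to Z$ such that no smooth proper variety rationally dominating $Z'$ lifts to $W_2(\overline{\IF}_p)$ or to characteristic zero.
\end{corollary}
\begin{proof}
Let $Z'$ be the intersection of four general very ample divisors in $Z\times X\times X'$. It is a smooth projective variety of the same dimension as $Z$. The fibers of the three projections have dimension at least four, so $Z'$ maps onto each of $Z$, $X$ and $X'$.
\end{proof}

\begin{remark}\label{rem:independent}
The two obstructions are independent. Our surface $X$ lifts to characteristic zero. The surface $X'$ is a general member of $|A^n|$ for a suitable very ample line bundle $A$ on the cube $C^3$ of a supersingular curve and any $n\gg0$. If $p$ divides $n$, then $A^n$ extends to every lift of $C^3$ modulo $p^2$, as in the proof of Proposition~\ref{prop:bockstein}. Its sections extend as well because $H^1(C^3,A^n)=0$. So $X'$ can be chosen to lift modulo $p^2$.

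We do not know whether there is a smooth projective variety such that no smooth proper variety dominating it lifts to any artinian local ring in which $p\neq0$.
\end{remark}

\appendix
\section{Asymptotic vanishing}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:asymptotic}(i)]
Let $\phi\colon Y\to Z$ be the fibration defined by $M$. Thus $Z$ is a normal projective variety of dimension at least two, $\phi_*\cO_Y=\cO_Z$, and $M^r\cong\phi^*A$ for some $r\geq1$ and an ample line bundle $A$. We fix a closed point $z\in Z$ and an affine neighborhood $Z_0$ together with a trivialization of $A$ on it. We write $E=\phi^{-1}(z)$ and $Y_0=\phi^{-1}(Z_0)$, and we let $j$ be the inclusion of $Y_0\setminus E$ into $Y_0$.

As a first step, we show that the groups
\[
P_i=H^1_E(Y_0,M^{-i})=H^0\bigl(Y_0,\,j_*j^*M^{-i}/M^{-i}\bigr)
\]
vanish. They depend only on $i$ modulo $r$. An element of $P_i$ has a pole order along each of the finitely many prime divisors contained in $E$. Since $Y$ is normal, the element is zero if it has no poles.

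If $t$ is a section of $M^{-i}$ over $Y_0\setminus E$, then $t^r$ is a function on $Z_0\setminus\{z\}$. This function extends to $Z_0$, so $t$ extends to $Y_0$. Hence $P_i$ embeds into the finitely generated $\cO(Z_0)$-module $H^1(Y_0,M^{-i})$. Being supported at $z$, it has finite dimension over $k$. So the pole orders of the elements of all the $P_i$ are bounded. But taking $p$-th powers defines maps $P_i\to P_{pi}$ that multiply pole orders by $p$. It follows that $P_i=0$ for all $i$.

As a second step, we fix $0\leq i<r$ and put $C=R\phi_*M^{-i}$. Let $C^\vee=R\mathcal{H}om(C,\omega_Z^\bullet)$ be its Grothendieck dual. By local duality, the completed stalk of $\mathcal H^{-1}(C^\vee)$ at $z$ is the Matlis dual of $H^1_z(C)=P_i=0$. Since $z$ was arbitrary, $\mathcal H^{-1}(C^\vee)=0$. By global duality,
\[
H^1(Y,M^{-i-rn})=H^1(Z,C\otimes A^{-n})
\]
is dual to $H^{-1}(Z,C^\vee\otimes A^n)$. For $n\gg0$, Serre vanishing identifies the latter group with $H^0(Z,\mathcal H^{-1}(C^\vee)\otimes A^n)=0$.
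\end{proof}

\end{document}
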